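\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\calE}{\mathcal{E}}

\begin{document}
\title[Poincar\'e inequality and asymptotic compactness]
{Poincar\'e inequality and asymptotic compactness over metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compact metric spaces $M$ such that a uniform $p$-Poincar\'e inequality with dilation $c$ implies asymptotic compactness along every measured Gromov-Hausdorff convergent sequence with limit $M$. In particular, the covering assumption of Kuwae and Shioya is unnecessary if $M$ has finite Hausdorff dimension. It is enough that the dimension of $M$ for the gauges $\exp(-s(\log r)^2)$ be less than $p/(2\log(c+1))$, and this bound is optimal for all $p,c\ge1$. Some assumption is needed even for the Cheeger energy of a single space. For each $p\ge1$, we construct a measure on a compact convex subset of a Hilbert space for which the $p$-Poincar\'e inequality holds on all balls without dilation, while the Rellich compactness fails.
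\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let compact measured metric spaces $M_i$ converge to $M$ in the measured Gromov-Hausdorff topology, and let $E_i$ be energy functionals for $L^p$-maps from $M_i$ into a convergent sequence of proper metric spaces $Y_i$. Suppose that the $E_i$ satisfy a Poincar\'e inequality uniformly, so that the $p$-th power of the $L^p$-oscillation of a map on $B(x,r)$ is at most $Cr^p$ times its energy on $B(x,cr)$. We ask whether $\{E_i\}$ is \emph{asymptotically compact}, that is, whether every bounded sequence of maps with bounded energy has an $L^p$-convergent subsequence. Kuwae and Shioya \cite[Theorem 4.15]{KS} proved this under the assumption that the $c$-local covering order of $M$ is $o(r^{-p})$. Here, the covering order $K_{c,M}(r)$ is the largest multiplicity of a family of $cr$-balls with $r$-separated centers. In this paper we replace their assumption with a necessary and sufficient one, find the optimal bound on the dimension of $M$ that guarantees it, and show that the Poincar\'e inequality alone is not enough even for the most natural energy.

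Let us recall the related results. Under a doubling condition, the compactness is found in Haj\l asz and Koskela \cite[Section 8]{HK} for a fixed space, and in Honda \cite{Ho} for convergent spaces. Chua, Rodney, and Wheeden \cite{CRW} and Bj\"orn and Ka\l amajska \cite{BK} gave abstract criteria on a fixed space which allow nondoubling measures. These assume that coverings with controlled overlap are given. In \cite{BK}, the overlap may grow, provided that the Poincar\'e constants compensate for it. For the Haj\l asz spaces, which are defined by a stronger pointwise inequality, G\'orka and S\l abuszewski showed that total boundedness is enough (see \cite{AGSl}). This suggests that the covering assumption might be superfluous for the Poincar\'e inequality as well. We prove that it is superfluous in finite dimension, but not in general.

In Section \ref{ssec:crit}, we define a number $\Theta_{p,c}(M)$ by means of coverings by balls with weights. We prove that the Poincar\'e inequality implies asymptotic compactness for all sequences with limit $M$ iff $\Theta_{p,c}(M)=0$. This is also equivalent to the nonexistence of finite measures $\nu\ne0$ and $\mu$ on $M$ such that
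\begin{equation}\label{eq:pair}
\nu(B(x,r))\le r^p\mu(B(x,cr))\qquad\text{for all $x\in M$ and $r>0$}
\end{equation}
(see Theorem \ref{thm:crit}). For the Poincar\'e inequality on balls, the earlier covering arguments correspond to taking all weights equal to one.

In Section \ref{ssec:dim}, we use \eqref{eq:pair} to obtain a condition involving only the size of $M$. Let $\kappa(M)$ be the analogue of Hausdorff dimension for the gauges $\exp(-s(\log r)^2)$, studied by Kloeckner \cite{Kl}. It vanishes for every space of finite Hausdorff dimension. We prove the asymptotic compactness whenever
\[
\kappa(M)<\frac{p}{2\log(c+1)},
\]
and we construct a compact tree for which equality holds and the conclusion fails (see Theorem \ref{thm:dim}).

The functionals that show the necessity in Theorem \ref{thm:crit} are made for that purpose, so that one may still hope for an unconditional theorem for the energy defined by upper gradients. In Section \ref{sec:convex}, we disprove this for every $p\ge1$, already for $c=1$ and for a compact convex subset of a Hilbert space (see Theorem \ref{thm:convex}). We combine the classical idea of rooms joined by narrow passages with a phenomenon discovered by Preiss \cite{Pr} (see also Preiss, Riss, and Ti\v{s}er \cite{PRT}): for a Gaussian measure, an integrable function may have large averages over all small balls. We use such a function as the width of the passages. They are then narrow on average, but wide as seen from any small ball. The quantitative version of the phenomenon that we need is proved here.

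Section \ref{sec:appl} contains consequences for compact convergence and spectra. We do not determine the optimal bound of $\kappa(M)$ within the smaller class of Cheeger energies. For $c>1$, we show that it lies between $p/(2\log(c+1))$ and $p/(2\log c)$.

\section{Preliminaries for $L^p$-convergence}

We fix real numbers $p,c\ge1$. All balls are open, $cB$ denotes $B(x,cr)$ for $B=B(x,r)$, and $I_A$ is the indicator function of a set $A$. Statements of \cite{KS} are numbered as in its arXiv version.

A \emph{compact measured metric space} is a compact metric space with a finite Borel measure of full support. The measured Gromov-Hausdorff convergence $(M_i,m_i)\to(M,m)$ is given by numbers $\epsilon_i\to0$ and Borel maps $\varphi_i:M_i\to M$ such that $\varphi_i$ changes distances by less than $\epsilon_i$, its image is $\epsilon_i$-dense, and $(\varphi_i)_*m_i\to m$ weakly.

Let $(Y_i,y_i)\to(Y,y_0)$ be a pointed Gromov-Hausdorff convergent sequence of proper metric spaces. Following \cite[Section 3.2]{KS}, we realize this convergence in a Banach space $(\BB,\|\cdot\|)$. In particular, $y_i\to y_0$ and
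\begin{equation}\label{eq:Y}
\lim_i\,\sup\{\,d_{\BB}(y,Y)\mid y\in Y_i,\ \|y-y_i\|\le L\,\}=0
\qquad\text{for any $L>0$.}
\end{equation}
Denote by $L^p(M_i,Y_i)$ the space of measurable maps $u:M_i\to Y_i$ with $\|u-y_i\|_{L^p}<\infty$.

\begin{defn}[$L^p$-convergence and asymptotic compactness, \cite{KS}]
A sequence $u_i\in L^p(M_i,Y_i)$ \emph{$L^p$-converges} to $u\in L^p(M,Y)$ if there are continuous maps $v_n:M\to\BB$ with
\[
\lim_n\|v_n-u\|_{L^p(m)}=0,\qquad
\lim_n\limsup_i\|u_i-v_n\circ\varphi_i\|_{L^p(m_i)}=0.
\]
A sequence of functionals $E_i:L^p(M_i,Y_i)\to[0,+\infty]$ is \emph{asymptotically compact} if any sequence $u_i$ with $\limsup_i(\|u_i-y_i\|_{L^p}+E_i(u_i))<\infty$ has an $L^p$-convergent subsequence. A single functional is \emph{compact} if the constant sequence has this property.
\end{defn}

For $C>0$ and $0\le\rho\le R$, a functional $E$ on $L^p(M,Y)$ is said to satisfy $(P)_{p,c,C,\rho,R}$ if, for each $u$ with $E(u)<\infty$, there is a nonnegative finitely additive function $\mu_u$ on the Borel sets of $M$ such that $\mu_u(M)\le E(u)$ and
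\[
\frac1{m(B)}\iint_{B\times B}d_Y(u(y),u(z))^p\,dm(y)\,dm(z)\le Cr^p\mu_u(cB)
\]
for any ball $B=B(x,r)$ with $\rho<r\le R$.

\begin{rem}
In \cite{KS}, $\mu_u$ is called finitely subadditive, but the proof there uses additivity. Subadditivity would not suffice, as is seen from $M=[0,1]$, $p=1$, $E(u)=\|u\|_\infty$, and $\mu_u(A)=E(u)$ for $A\ne\emptyset$. In all the counterexamples below, $\mu_u$ is a measure. Also, \cite{KS} deals with nets. Our compactness proof applies to nets if the diagonal argument is replaced by passing to a universal subnet.
\end{rem}

\section{Asymptotic compactness under the Poincar\'e inequality}

We prove the necessary and sufficient condition in Section \ref{ssec:crit} and deduce the optimal bound of dimension in Section \ref{ssec:dim}. In both, $M$ is a nonempty compact metric space.

\subsection{Weighted coverings}\label{ssec:crit}

\begin{defn}[Weighted covering]
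A finite family of balls $B_k=B(x_k,r_k)$ in $M$ with weights $a_k>0$ is a \emph{weighted covering} if $\sum_ka_kI_{B_k}\ge1$ on $M$. We set
\[
\Theta_{p,c}(M):=\inf\,\sup_{x\in M}\sum_ka_kr_k^p\,I_{cB_k}(x),
\]
where the infimum is taken over all weighted coverings.
\end{defn}

\begin{thm}\label{thm:crit}
The following {\rm(1)--(3)} are equivalent.
\begin{enumerate}
\item Let $m$ be any finite Borel measure of full support on $M$, let $(M_i,m_i)\to(M,m)$ and $(Y_i,y_i)\to(Y,y_0)$, and let $C,R>0$ and $\rho_i\to0$. Then any sequence of functionals $E_i$ on $L^p(M_i,Y_i)$ satisfying $(P)_{p,c,C,\rho_i,R}$ is asymptotically compact.
\item $\Theta_{p,c}(M)=0$.
\item If finite Borel measures $\nu,\mu$ on $M$ satisfy \eqref{eq:pair}, then $\nu=0$.
\end{enumerate}
If they fail, then for every $m$, $C$, and $R$ there is a counterexample to {\rm(1)} with $Y_i=Y=\R$, $\rho_i=0$, and convex lower semi-continuous $E_i$.
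\end{thm}

\begin{ex}
A maximal $r$-separated set with all weights equal to one gives $\Theta_{p,c}(M)\le r^pK_{c,M}(r)$. Thus the theorem contains \cite[Theorem 4.15]{KS}.

If the isometry group of $M$ is transitive, then $\Theta_{p,1}(M)=0$, however large $M$ is. In fact, integrating \eqref{eq:pair} in $x$ by an invariant probability measure gives $\nu(M)\le r^p\mu(M)$ for any $r>0$.
\end{ex}

The duality between (2) and (3) is modeled on Howroyd's proof of Frostman's lemma by weighted coverings (see \cite[Chapter 8]{Ma}).

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(2) $\Rightarrow$ (1): Let $\|u_i-y_i\|_{L^p}^p+E_i(u_i)\le L$ for all $i$.

\begin{clm}\label{clm:approx}
For any $0<\epsilon<R^p/2$, any subsequence of $\{u_i\}$ has a further subsequence along which
\[
\limsup_i\|u_i-v\circ\varphi_i\|_{L^p}^p\le4CL\epsilon
\]
for some continuous map $v:M\to\BB$.
\end{clm}

\begin{proof}
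Take a weighted covering with $\sum a_kr_k^pI_{cB_k}\le\epsilon$. The balls with $r_k>R$ contribute less than $1/2$ to $\sum a_kI_{B_k}$. Deleting them and doubling the other weights, we obtain a weighted covering with
\begin{equation}\label{eq:cover}
r_k\le R,\qquad\sum_ka_kr_k^pI_{cB_k}\le2\epsilon.
\end{equation}
The continuous functions $\theta_k:=\min\{1,(r_k-s-d(x_k,\cdot))^+/s\}$ increase to $I_{B_k}$ as $s\searrow0$. Since $M$ is compact, we can fix $0<s<\min_kr_k$ such that $\sum a_k\theta_k>1/2$. Then $\chi_k:=a_k\theta_k/\sum_la_l\theta_l$ form a continuous partition of unity with $\chi_k\le2a_kI_{B(x_k,r_k-s)}$.

Choose $x_k^i\in M_i$ with $\varphi_i(x_k^i)\to x_k$ and set $B_k^i:=B(x_k^i,r_k-s/2)$. For large $i$ we have $\rho_i<r_k-s/2$ and
\begin{equation}\label{eq:incl}
\varphi_i^{-1}(B(x_k,r_k-s))\subset B_k^i,\qquad
cB_k^i\subset\varphi_i^{-1}(cB_k).
\end{equation}
By $(P)$, there is a value $q_k^i\in Y_i$ of $u_i$ such that
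\[
\int_{B_k^i}\|u_i-q_k^i\|^p\,dm_i\le Cr_k^p\mu_{u_i}(cB_k^i).
\]
Since $\liminf_im_i(B_k^i)\ge m(B(x_k,r_k-s))>0$, the sequence $\{q_k^i\}_i$ is bounded. By \eqref{eq:Y} and the properness of $Y$, we may assume that $q_k^i\to q_k\in Y$ for every $k$. The convexity of $\|\cdot\|^p$, together with \eqref{eq:cover} and \eqref{eq:incl}, yields
\begin{align*}
\Bigl\|u_i-\sum_k(\chi_k\circ\varphi_i)q_k^i\Bigr\|_{L^p}^p
&\le\sum_k2a_k\int_{B_k^i}\|u_i-q_k^i\|^p\,dm_i\\
&\le2C\sum_ka_kr_k^p\mu_{u_i}(cB_k^i)\le4CL\epsilon.
\end{align*}
Thus $v:=\sum_k\chi_kq_k$ has the required property.
\end{proof}

By Claim \ref{clm:approx} and a diagonal argument, there are a subsequence and continuous maps $v_n$ with $\limsup_i\|u_i-v_n\circ\varphi_i\|_{L^p}\le1/n$ for all $n$. Since
\[
\|v_n-v_l\|_{L^p(m)}=\lim_i\|v_n\circ\varphi_i-v_l\circ\varphi_i\|_{L^p(m_i)}\le1/n+1/l,
\]
$v_n$ converges to some $u\in L^p(M,\BB)$. Set $F:=\min\{1,d_{\BB}(\cdot,Y)\}$. By \eqref{eq:Y} and Chebyshev's inequality, $\int F(u_i)\,dm_i\to0$. Hence $\int F(v_n)\,dm\le m(M)^{1-1/p}/n$, and $u$ takes values in $Y$ almost everywhere. Therefore $u_i$ $L^p$-converges to $u$.

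(1) $\Rightarrow$ (3): Suppose that \eqref{eq:pair} holds with $\nu\ne0$, and take any $m$, $C$, and $R$. We equip
\[
M_i:=(M\times\{0\})\cup(\supp\nu\times\{1/i\})\subset M\times\R
\]
with the maximum metric and the measure $m_i:=m\otimes\delta_0+i^{-p}\nu\otimes\delta_{1/i}$. The projections $\varphi_i$ give $(M_i,m_i)\to(M,m)$. Let $u_i$ be $0$ on the first layer and $i$ on the second. For $s\in\R$ we set
\[
\mu_{su_i}:=2C^{-1}|s|^p\mu\otimes\delta_0,\qquad E_i(su_i):=\mu_{su_i}(M_i),
\]
and we set $E_i:=+\infty$ outside $\R u_i$. On a ball of radius $r\le1/i$, $u_i$ is constant. A ball of radius $r>1/i$ is $\varphi_i^{-1}(B)$ for an $r$-ball $B$ in $M$, and the left-hand side of $(P)$ for $u_i$ is
\[
\frac{2m(B)\nu(B)}{m(B)+i^{-p}\nu(B)}\le2\nu(B)\le2r^p\mu(cB).
\]
Hence $E_i$ satisfies $(P)_{p,c,C,0,R}$. Both $\|u_i\|_{L^p}$ and $E_i(u_i)$ are independent of $i$. However, for any continuous $v$, integration over the second layer gives $\liminf_i\|u_i-v\circ\varphi_i\|_{L^p}^p\ge\nu(M)>0$. Thus no subsequence converges. This also proves the last assertion of the theorem.

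(3) $\Rightarrow$ (2): Suppose that $\Theta:=\Theta_{p,c}(M)>0$. Let $\mathcal K$ be the set of $(f,g)\in C(M)^2$ such that
\[
f\le\sum_ka_kI_{B_k},\qquad g\ge\sum_ka_kr_k^pI_{cB_k}
\]
for some finite, possibly empty, family of balls with positive weights. It is a convex cone disjoint from the open convex set $\mathcal O:=\{(f,g)\mid f>1,\ g<\Theta\}$. By the Hahn-Banach and Riesz theorems, there are finite signed measures $\nu,\mu$ such that $\int f\,d\nu-\int g\,d\mu$ is nonpositive on $\mathcal K$ and positive on $\mathcal O$. The empty family shows that $\nu,\mu\ge0$, and $(2,0)\in\mathcal O$ shows that $\nu\ne0$. For $0<r'<r''<r$, take continuous functions with
\[
I_{B(x,r')}\le f\le I_{B(x,r'')},\qquad
r^pI_{B(x,cr'')}\le g\le r^pI_{B(x,cr)}.
\]
Then $(f,g)\in\mathcal K$, so that $\nu(B(x,r'))\le r^p\mu(B(x,cr))$. Letting $r'\nearrow r$ gives \eqref{eq:pair}. This completes the proof.
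\end{proof}

\subsection{Optimal bound of dimension}\label{ssec:dim}

\begin{defn}[Critical parameter, \cite{Kl}]
For $s>0$, let $\mathcal H_s$ be the Hausdorff measure with gauge $h_s(r):=\exp(-s(\log r)^2)$, $0<r<1$, where $h_s(0):=0$. We define
\[
\kappa(M):=\inf\{\,s>0\mid\mathcal H_s(M)=0\,\}\in[0,+\infty].
\]
\end{defn}

Since $h_s(r)=o(r^n)$ for every $n$, we have $\kappa(M)=0$ if $M$ is a countable union of sets of finite Hausdorff dimension.

\begin{thm}\label{thm:dim}
Set $\kappa_{p,c}:=p/(2\log(c+1))$.
\begin{enumerate}
\item If $\kappa(M)<\kappa_{p,c}$, and in particular if $M$ has finite Hausdorff dimension, then the conditions of Theorem \ref{thm:crit} hold.
\item There is a compact metric tree $T$ with $\kappa(T)=\kappa_{p,c}$ for which they fail.
\end{enumerate}
\end{thm}

\begin{ex}
Let $e_{k,l}$, $k\ge1$, $1\le l\le N_k$, be orthonormal vectors, and let $M$ be the union of the segments from $0$ to $2^{-k/2}e_{k,l}$. We have $K_{c,M}(r)\ge N_k$ for $2^{-k/2}<r\le2^{-(k-1)/2}$, so that the covering order can grow arbitrarily fast. Since $M$ is compact and one-dimensional, the theorem applies for all $p$ and $c$.

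The Hilbert cube $\prod_n[0,2^{-n}]\subset\ell^2$ has $\kappa=1/(2\log2)$ (see \cite{Kl}). The theorem applies to it if $c+1<2^p$, which is the range in \cite[Example 4.17]{KS}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Set $r_k:=(c+1)^{-k}$, $k\ge0$. Note that
\begin{equation}\label{eq:rk}
\log\prod_{l=1}^kr_l^p=-\kappa_{p,c}(\log r_k)^2+O(k).
\end{equation}

(1): Assume that \eqref{eq:pair} holds with $\nu\ne0$. We shall prove $\kappa(M)\ge\kappa_{p,c}$. Multiplying both measures by a constant, we may assume $\nu(M)=1$. Set
\[
H_0:=1,\qquad H_k:=4k^2\mu(M)\,r_k^pH_{k-1}.
\]
Let us construct Borel sets $M=A_0\supset A_1\supset\cdots$ such that
\begin{equation}\label{eq:Ak}
\sup_{x\in M}\nu(A_k\cap B(x,r_k))\le H_k,\qquad
\nu(A_{k-1}\setminus A_k)\le\frac1{4k^2}.
\end{equation}
The first inequality is clear for $k=0$. Suppose that $A_{k-1}$ is given. As long as some ball $B(x_j,r_k)$ meets what remains of $A_{k-1}$ in a set $S_j$ with $\nu(S_j)>H_k$, we remove $S_j$. This stops after finitely many steps, and the remainder $A_k$ satisfies the first inequality.

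If a point $z$ belongs to $B(x_j,cr_k)$, then $S_j\subset A_{k-1}\cap B(z,r_{k-1})$. Since the $S_j$ are disjoint, this happens for at most $H_{k-1}/H_k$ indices $j$. By \eqref{eq:pair},
\[
\sum_j\nu(S_j)\le r_k^p\sum_j\mu(B(x_j,cr_k))
\le r_k^p\,\frac{H_{k-1}}{H_k}\,\mu(M)=\frac1{4k^2}.
\]
We have obtained \eqref{eq:Ak}.

The set $A:=\bigcap_kA_k$ satisfies $\nu(A)\ge1/2$. By \eqref{eq:rk},
\[
\log H_k=-\kappa_{p,c}(\log r_k)^2+O(k\log k).
\]
Let $0<s<\kappa_{p,c}$. For large $k$ we have $H_k\le h_s(r_{k+1})$. A set with diameter in $[r_{k+1},r_k)$ lies in an $r_k$-ball, and $\nu$ has no atom in $A$. Hence $\nu(A\cap U)\le h_s(\operatorname{diam}U)$ for any closed set $U$ of small diameter. Summing over coverings gives $\mathcal H_s(M)\ge1/2$. This proves (1).

(2): Set $N_k:=\lceil k^2r_k^{-p}\rceil$, $P_k:=N_1\cdots N_k$, and $P_0:=1$. Starting with a root of level $0$, we join each vertex of level $k-1$ to $N_k$ new vertices of level $k$ by edges of length $r_{k-1}-r_k$. The completion $T$ of this tree is compact. Define the \emph{height} of a point to be one minus its distance from the root. The vertices of level $k$ have height $r_k$. The points added in the completion, called the \emph{ends}, have height zero.

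Let $\nu$ be the probability measure on the ends that gives mass $1/P_k$ to those below each vertex of level $k$. Let $\mu$ be the finite measure with an atom of mass $(k+1)^{-2}/P_k$ at each vertex of level $k\ge0$. We verify \eqref{eq:pair} at a point $x$ of height $t$. If $r\le t$, then $\nu(B(x,r))=0$. If $r>1$, then the ball contains the root, whose $\mu$-measure is one.

Assume $t<r\le1$, and take $k\ge1$ with $r_k<(t+r)/2\le r_{k-1}$. A geodesic from $x$ to an end whose highest point has height $t'$ is of length $2t'-t$. Hence all ends in $B(x,r)$ lie in the same component of $\{\text{height}<r_{k-1}\}$ as $x$, and $\nu(B(x,r))\le1/P_k$. The distance from $x$ to the vertex of level $k-1$ above it is
\[
(c+1)r_k-t<\frac{(c+1)(t+r)}2-t\le cr.
\]
Since $r>r_k$, we obtain
\[
r^p\mu(B(x,cr))\ge\frac{r_k^p}{k^2P_{k-1}}\ge\frac1{P_k}\ge\nu(B(x,r)).
\]
Thus the conditions of Theorem \ref{thm:crit} fail, and $\kappa(T)\ge\kappa_{p,c}$ by (1). On the other hand, the edges are $\mathcal H_s$-null for every $s$, and the ends are covered by $P_k$ sets of diameter at most $2r_k$. By \eqref{eq:rk}, $P_kh_s(2r_k)\to0$ for any $s>\kappa_{p,c}$. This completes the proof.
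\end{proof}

\section{Noncompact Cheeger energy over a convex set}\label{sec:convex}

We state the counterexample in Section \ref{ssec:state}. It is the product of an interval and an infinite-dimensional convex set, which are studied in Sections \ref{ssec:int} and \ref{ssec:gauss} respectively. The proof is completed in Section \ref{ssec:proof}. We write $a\lesssim b$ if $a$ is at most $b$ times a constant depending only on $p$.

\subsection{Statement and tools}\label{ssec:state}

A Borel function $g\ge0$ is an \emph{upper gradient} of a real function $u$ if, for any rectifiable curve, the difference of $u$ between its endpoints is at most the integral of $g$ along it. The \emph{Cheeger energy} $\Ch_p(u)$ is the infimum of $\liminf_n\int g_n^p\,dm$ over all Borel functions $u_n\to u$ in $L^p$ and their upper gradients $g_n$ (see \cite{Ch}). Consider the inequality
\begin{equation}\label{eq:PI}
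\inf_{a\in\R}\int_B|u-a|^p\,dm\le Cr^p\int_{cB}g^p\,dm
\end{equation}
for all balls $B=B(x,r)$, all bounded Borel functions $u$, and all upper gradients $g$ of $u$. On a compact space, it implies $(P)_{p,c,2^pC,0,R}$ for $\Ch_p$ and any $R$. In fact, by truncation, the inequality in $(P)$ holds for $u_n$ with the measure $g_n^pm$. Let $\mu_u$ be a weak limit of these measures along a sequence realizing $\Ch_p(u)$. We pass to the limit for radii $r'<r$ and then let $r'\nearrow r$.

\begin{thm}\label{thm:convex}
For any $p\ge1$, there are a compact convex subset $M$ of a separable Hilbert space and a finite Borel measure $m$ of full support on $M$ such that \eqref{eq:PI} holds with $c=1$ and some $C$, but $\Ch_p$ is not compact.
\end{thm}

We use the following three known inequalities.
\begin{itemize}
\item[(F1)] Let $\pi$ be a probability measure with positive log-concave density on an open convex subset of $\R^n$ of diameter $d<\infty$ with respect to some norm. For a bounded Borel function $u$ with upper gradient $g$,
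\[
\Bigl\|u-\int u\,d\pi\Bigr\|_{L^p(\pi)}\lesssim d\,\|g\|_{L^p(\pi)}.
\]
\item[(F2)] Let $\pi$ be a probability measure with density $e^{-U}$ on an open convex subset of $\R^n$, and let $U-|\cdot|_*^2/2$ be convex for a Euclidean norm $|\cdot|_*$. If $F$ is $1$-Lipschitz for $|\cdot|_*$, then
\[
\int\exp\Bigl(q\Bigl(F-\int F\,d\pi\Bigr)\Bigr)d\pi\le e^{q^2/2}
\qquad\text{for any $q\in\R$.}
\]
In particular, the variance of $F$ is at most one.
\item[(F3)] Let $W$ be a positive continuous function on $(\alpha,\beta)$ and $1/p+1/p'=1$. For any Borel function $g\ge0$,
\[
\int_\alpha^\beta\Bigl(\int_t^\beta g\Bigr)^pW(t)\,dt
\lesssim\sup_{\alpha<y<\beta}A(y)\int_\alpha^\beta g^pW\,dt,
\]
where $A(y):=\|W^{-1/p}\|_{L^{p'}(y,\beta)}^p\int_\alpha^yW\,dt$.
\end{itemize}
Here, (F1) is the functional form of the isoperimetric inequality $\pi^+(A)\ge(2/d)\min\{\pi(A),1-\pi(A)\}$ of \cite{DF, LS}. It follows by applying the coarea formula to the $p$-th powers of the positive and negative parts of $u$ minus a median, and by mollification. (F2) is the Gaussian concentration inequality for uniformly log-concave measures (see \cite{BL}), and (F3) is due to Muckenhoupt \cite{Mu}.

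\begin{rem}\label{rem:tail}
Let $\pi$ be a probability measure on a countable product that is absolutely continuous with respect to a product probability measure, and let $\mathcal T_n$ be generated by the coordinates after the $n$-th. The backward martingale theorem and Kolmogorov's zero-one law show that $\mathbb E_\pi[F\mid\mathcal T_n]\to\int F\,d\pi$ almost everywhere for $F\in L^1(\pi)$. By Fatou's lemma, the conclusions of (F1) and (F2) therefore hold for $\pi$ and integrable functions, provided that the assumptions hold for almost all conditional distributions of the first $n$ coordinates, for every $n$ and with the same $d$.
\end{rem}

\subsection{Weights on an interval}\label{ssec:int}

Let $\omega(t)$ be the distance from $t\in[0,1]$ to $\{0,1,1/2,1/4,\dots\}$. For $v\ge1$ we define
\[
W(v,t):=\bigl(\omega(t)+v\,t^{p+1}\bigr)^p.
\]
This weight has a narrow passage at each $t=2^{-k}$, whose width is controlled by $v$.

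\begin{lem}\label{lem:W}
The following hold uniformly in $v\ge1$.
\begin{enumerate}
\item For $t_0\in[0,1]$ and $J(y):=\{\,t\in(0,1]\mid|t-t_0|<y\,\}$, $y>0$,
\[
\int_{J(2y)}W(v,t)\,dt\lesssim\int_{J(y)}W(v,t)\,dt.
\]
\item For $0\le\alpha<\beta\le1$ and any Borel function $g\ge0$,
\[
\int_\alpha^\beta\Bigl(\int_t^\beta g\Bigr)^pW(v,t)\,dt
\lesssim\Bigl((\beta-\alpha)^p+\frac1v\Bigr)\int_\alpha^\beta g^p\,W(v,t)\,dt.
\]
\item There are Lipschitz functions $f_k\ge0$ on $[0,1]$, $k\ge2$, with upper gradients $g_k$, all independent of $v$, such that $f_kf_l=0$ for $k\ne l$ and
\[
\int_0^1f_k^p\,W(v,t)\,dt\ge1,\qquad\int_0^1g_k^p\,W(v,t)\,dt\lesssim v^p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1): We may assume $y\le1$. Let $\ell$ be the length of $J(y)$ and $\beta$ its right endpoint, so that $y\le\ell\le\beta$. The interval $(\beta-\ell/2,\beta)$ contains at most one point $2^{-k}$. Hence it contains an interval $J'$ of length $\ell/12$ on which $\omega\ge\ell/12$. For $t\in J(2y)$ and $t'\in J'$ we have $\omega(t)\le\omega(t')+2\ell\le25\,\omega(t')$ and $t\le2\beta\le4t'$. Thus $W(v,t)\lesssim W(v,t')$. Since $J(2y)$ has length at most $3\ell$, we obtain (1).

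(2): We estimate $A(y)$ in (F3), using $\omega(t)\le t$. If $vy^p\ge1$, then $W^{1/p}\le2vy^{p+1}$ on $(0,y)$ and $W^{1/p}\ge vy^{p+1}$ on $(y,1)$, so that $A(y)\le2^p(\beta-\alpha)^p$.

If $vy^p<1$, then $\int_0^yW\,dt\le2^py^{p+1}$. For $s=2^{-k}$ we have $W^{1/p}\ge\omega+vs^{p+1}$ on $[s,2s]$, which gives
\[
\|W^{-1/p}\|_{L^{p'}(s,2s)}\lesssim(vs^{p+1})^{-1/p},
\]
also for $p=1$. Summing over $s>y/2$ yields $\|W^{-1/p}\|_{L^{p'}(y,1)}\lesssim(vy^{p+1})^{-1/p}$. Hence $A(y)\lesssim1/v$.

(3): Let $s:=2^{-k}$. The function $f:=\min\{1,\omega/s^{p+1}\}I_{[s,2s]}$ has the upper gradient $g:=s^{-p-1}I_S$, where $S:=[s,2s]\cap\{\omega\le s^{p+1}\}$. The set $S$ has length $2s^{p+1}$ and $W^{1/p}\lesssim vs^{p+1}$ on it. Thus $\int g^pW\,dt\lesssim v^ps^{p+1}$. On the middle third of $[s,2s]$ we have $\omega\ge s/3$ and $f=1$, so that $\int f^pW\,dt\ge(s/3)^{p+1}$. It remains to multiply $f$ and $g$ by $(s/3)^{-(p+1)/p}$.
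\end{proof}

\subsection{A function that is large on every small ball}\label{ssec:gauss}

For $j\ge1$, let $Z_j$ be the closed ball of radius $2^{-j/2}$ centered at the origin of $\R^{4^j}$. Let $\gamma_j$ be the centered Gaussian measure with covariance $8^{-j}\mathrm{Id}$, conditioned on $Z_j$. Note that the second moment of the Gaussian before conditioning is $2^{-j}$, the square of the radius. We set
\[
Z:=\prod_jZ_j,\qquad\gamma:=\bigotimes_j\gamma_j.
\]
Then $Z$ is a compact convex subset of the Hilbert sum of the spaces $\R^{4^j}$, whose norm is denoted by $|\cdot|$, and $\gamma$ has full support. Fix $j_0$ such that $64p^{3/2}j\le2^j$ for all $j\ge j_0$, and define
\[
\psi_j(z):=32pj\Bigl(\frac{15}{16}-2^j|z_j|^2\Bigr),\qquad
V(z):=1+\sum_{j\ge j_0}e^{\psi_j(z)}.
\]

\begin{lem}\label{lem:Z}
We have $V\in L^p(\gamma)$. For any ball $D=B(x,\rho)$ of $Z$, with $\gamma_D:=\gamma|_D/\gamma(D)$, the following hold.
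\begin{enumerate}
\item Let $\alpha\ge0$ and let $\pi$ be the normalization of $(\alpha+V)^p\gamma_D$. For a bounded Borel function $u$ with upper gradient $g$,
\[
\Bigl\|u-\int u\,d\pi\Bigr\|_{L^p(\pi)}\lesssim\rho\,\|g\|_{L^p(\pi)}.
\]
\item The number $v_D:=\exp\int\log V\,d\gamma_D\ge1$ satisfies
\[
\int(V/v_D)^q\,d\gamma_D\le e^{q^2/2}\qquad\text{for any $q\in\R$.}
\]
\item $\rho^{-p}\lesssim v_D$.
\item The function $y\mapsto\gamma\{\,z\mid|z-x|^2+y^2<\rho^2\,\}$ is continuous and log-concave.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be a Gaussian vector in $\R^{4^j}$ with any mean and with covariance $\sigma^2\mathrm{Id}$, $\sigma^2\le8^{-j}$. By (F2), $\mathbb E|X|$ and $(\mathbb E|X|^2)^{1/2}$ differ by at most $\sigma$, and
\begin{equation}\label{eq:tail}
\mathbb P\Bigl(\bigl||X|-(\mathbb E|X|^2)^{1/2}\bigr|>\epsilon2^{-j/2}\Bigr)
\le2\exp(-\epsilon^24^j/8)
\end{equation}
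whenever $\epsilon2^j\ge2$. In this proof, $b$ denotes a small positive absolute constant. By the central limit theorem, the probability of the conditioning event in the definition of $\gamma_j$ tends to $1/2$. Hence \eqref{eq:tail} gives $\gamma\{2^j|z_j|^2<31/32\}\lesssim e^{-b4^j}$. We have $\psi_j\le-pj$ outside this set and $\psi_j\le30pj$ everywhere. Thus $\sum_j\|e^{\psi_j}\|_{L^p(\gamma)}<\infty$ and $V\in L^p(\gamma)$.

(1), (2): We use Remark \ref{rem:tail}. Fix the coordinates $z_j$, $j>n$, in such a way that $V<\infty$. The conditional distribution of $\gamma_D$ has density proportional to $\exp(-|z|_*^2/2)$ on a convex set of diameter at most $2\rho$, where $|z|_*^2:=\sum_{j\le n}8^j|z_j|^2$. Each $\psi_j$, $j\ge j_0$, is concave and satisfies
\[
|\nabla\psi_j|\le64pj\,2^{j/2}\le p^{-1/2}8^{j/2}.
\]
Since $\sum_je^{\psi_j}\le\alpha+V$, for any direction $\xi=(\xi_1,\dots,\xi_n)$ we have
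\begin{align*}
|\partial_\xi\log V|&\le\max_j|\partial_\xi\psi_j|\le|\xi|_*,\\
\partial_\xi^2\log(\alpha+V)&\le\frac{\partial_\xi^2V}{\alpha+V}
\le\max_j(\partial_\xi\psi_j)^2\le\frac{|\xi|_*^2}p,
\end{align*}
where $j$ runs over $j\ge j_0$. By the second inequality, $(\alpha+V)^p\exp(-|z|_*^2/2)$ is log-concave, and (F1) gives (1). By the first, (F2) applies to $\log V$ and gives (2).

(3): Since $v_D\ge1$, we may assume that $\rho\le1$ is smaller than a constant depending only on $p$. For $\lambda>0$, let $\gamma^\lambda$ be the normalization of $e^{-\lambda|z-x|^2/2}\gamma$. It is a product measure. By (F2) and Remark \ref{rem:tail}, the variance of $|z-x|$ for $\gamma^\lambda$ is at most $1/\lambda$. Its mean is continuous in $\lambda$ and tends to zero as $\lambda\to\infty$, because $x\in\supp\gamma$. We can therefore choose $\lambda$ with
\[
\int|z-x|\,d\gamma^\lambda+\frac2{\sqrt\lambda}=\rho.
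\]
By Chebyshev's inequality, the shell $\{\rho-4/\sqrt\lambda<|z-x|<\rho\}$ has $\gamma^\lambda$-measure at least $3/4$. The function $\lambda|z-x|^2/2$ is at most $\lambda\rho^2/2$ on $D$ and at least $\lambda\rho^2/2-4\rho\sqrt\lambda$ on the shell. Hence, for any Borel set $A$,
\begin{equation}\label{eq:tilt}
\gamma_D(A)=\frac{\int_{A\cap D}e^{\lambda|z-x|^2/2}\,d\gamma^\lambda}
{\int_De^{\lambda|z-x|^2/2}\,d\gamma^\lambda}
\le\frac43\,e^{4\sqrt\lambda}\,\gamma^\lambda(A).
\end{equation}

Take $j$ with $1/3\le\lambda8^{-j}\le3$. Since $\lambda\ge4/\rho^2$, we have $8^j\ge\rho^{-2}$, so that $j$ is large. Set $\theta:=\lambda/(\lambda+8^j)\in[1/4,3/4]$. The $j$-th factor of $\gamma^\lambda$ is the Gaussian with mean $\theta x_j$ and covariance $(1-\theta)8^{-j}\mathrm{Id}$, conditioned on $Z_j$. Since $x_j\in Z_j$, the second moment before conditioning is at most
\[
(\theta^2+1-\theta)\,2^{-j}\le\frac{13}{16}\,2^{-j}.
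\]
Let $A:=\{2^j|z_j|^2>14/16\}$. Conditioning on $Z_j$ does not increase the probability of $A$. Thus \eqref{eq:tail} and \eqref{eq:tilt} give
\[
\gamma_D(A)\le3\exp(7\cdot8^{j/2}-b4^j)\le1/2.
\]
Outside $A$ we have $V\ge e^{2pj}\ge8^{pj/2}\ge\rho^{-p}$. By (2) with $q=1$, we obtain $\rho^{-p}/2\le\int V\,d\gamma_D\le e^{1/2}v_D$.

(4): Spheres are $\gamma$-null by Fubini's theorem. Hence the function is continuous and is the limit of $\gamma\{\sum_{j\le n}|z_j-x_j|^2+y^2\le\rho^2\}$ as $n\to\infty$. Each of these is log-concave in $y$ by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave.
\end{proof}

\subsection{Poincar\'e inequality on the product}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We equip $M:=Z\times[0,1]$ with the Hilbert product metric and the measure
\[
dm:=w(z,t)\,d\gamma(z)\,dt,\qquad w(z,t):=W(V(z),t).
\]
It has full support, and is finite because $V\in L^p(\gamma)$. Regard the $f_k$ of Lemma \ref{lem:W}(3) as functions on $M$. Then $u_k:=f_k/\|f_k\|_{L^p(m)}$ satisfies
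\[
\Ch_p(u_k)\lesssim\int V^p\,d\gamma,\qquad\|u_k-u_l\|_{L^p}^p=2\quad(k\ne l).
\]
Thus $\Ch_p$ is not compact.

Let us prove \eqref{eq:PI} with $c=1$. We first compare $w$ with a weight independent of $z$. For any ball $D$ of $Z$, Lemma \ref{lem:Z}(2) with $q=-1$ gives
\begin{equation}\label{eq:low}
\gamma_D\{V<\delta v_D\}\le2\delta\qquad(\delta>0).
\end{equation}
For $t>0$, the ratio $w(z,t)/W(v_D,t)$ lies between $1$ and $(V(z)/v_D)^p$. We use \eqref{eq:low} with $\delta=1/4$ for the lower bound below, and the Schwarz inequality and Lemma \ref{lem:Z}(2) with $q=2p$ for the upper bounds. For any Borel set $A\subset D$ we obtain
\begin{gather}
\gamma(D)W(v_D,t)\lesssim\int_Dw\,d\gamma\lesssim\gamma(D)W(v_D,t),\label{eq:mass}\\
\int_Aw\,d\gamma\lesssim\gamma_D(A)^{1/2}\int_Dw\,d\gamma.\label{eq:Ainf}
\end{gather}

Fix a ball $B=B((x,t_0),r)$ of $M$ and a bounded Borel function $u$ with upper gradient $g$. Set $\calE:=r^p\int_Bg^p\,dm$, which we may assume to be finite. Let $J(y)$ be as in Lemma \ref{lem:W}(1), and define
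\[
\tau(z):=\sqrt{(r^2-|z-x|^2)^+},\qquad\phi(y):=\gamma\{\tau>y\}\quad(y\ge0).
\]
We ignore the null set $\{t=0\}$. The section of $B$ over $z$ is the interval $J(\tau(z))$. Its section at $t\in J(r)$ is the ball $D_t:=\{\tau>|t-t_0|\}$ of $Z$, whose radius is at most $r$. Set
\[
\Phi(t):=\int_{D_t}w\,d\gamma,\qquad
f(t):=\frac1{\Phi(t)}\int_{D_t}uw\,d\gamma.
\]
Since $w(\cdot,t)$ is a constant multiple of $(\alpha+V)^p$ for some $\alpha\ge0$, Lemma \ref{lem:Z}(1) applies to each $D_t$. Integrating in $t$, we have
\begin{equation}\label{eq:slice}
\int_B|u(z,t)-f(t)|^p\,dm\lesssim\calE.
\end{equation}
It therefore suffices to find $a\in\R$ such that
\[
X(a):=\int_{J(r)}|f(t)-a|^p\,\Phi(t)\,dt\lesssim\calE.
\]

\begin{clm}\label{clm:center}
There is $\epsilon\in(0,1)$, depending only on $p$, such that if $\phi(y_*)=\epsilon\phi(0)$, then for any $a\in\R$,
\[
X(a)\lesssim\calE+\int_{J(y_*)}|f(t)-a|^p\,\Phi(t)\,dt.
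\]
\end{clm}

\begin{proof}
Let $G:=\{\,z\mid\tau(z)>0,\ \delta r^{-p}\le V(z)<\infty\,\}$ and $B':=B\cap(G\times(0,1])$. By Lemma \ref{lem:Z}(3) and \eqref{eq:low}, $\gamma_{D_t}(D_t\setminus G)\lesssim\delta$. By \eqref{eq:Ainf}, we can fix $\delta>0$, depending only on $p$, such that
\begin{equation}\label{eq:half}
\int_{D_t\cap G}w\,d\gamma\ge\frac12\Phi(t)\qquad\text{for any $t\in J(r)$.}
\end{equation}
For $z\in G$, set $\bar u(z):=u(z,\sup J(\tau(z)))$. Since $1/V(z)\lesssim r^p$, applying Lemma \ref{lem:W}(2) to $J(\tau(z))$ and integrating over $G$ gives $\int_{B'}|u-\bar u|^p\,dm\lesssim\calE$. Together with \eqref{eq:slice}, this implies
\begin{equation}\label{eq:both}
\int_{B'}|f(t)-\bar u(z)|^p\,dm\lesssim\calE.
\end{equation}
We use \eqref{eq:half} and \eqref{eq:both}, then Lemma \ref{lem:W}(1), and then \eqref{eq:both} again to obtain
\begin{align*}
X(a)&\lesssim\calE+\int_G|\bar u(z)-a|^p\int_{J(\tau(z))}w\,dt\,d\gamma\\
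&\lesssim\calE+\int_G|\bar u(z)-a|^p\int_{J(\tau(z)/2)}w\,dt\,d\gamma\\
&\lesssim\calE+\int_{J(r)}|f(t)-a|^p\int_{\{\tau>2|t-t_0|\}}w\,d\gamma\,dt.
\end{align*}
Lemma \ref{lem:Z}(4) gives $\phi(2y)/\phi(y)\le\phi(y)/\phi(0)$ for $0\le y<r$. Hence, by \eqref{eq:Ainf} on $D_t$, there is a constant $C_1\ge1$ depending only on $p$ such that
\[
X(a)\le C_1\calE+C_1\int_{J(r)}|f(t)-a|^p
\Bigl(\frac{\phi(|t-t_0|)}{\phi(0)}\Bigr)^{1/2}\Phi(t)\,dt.
\]
Set $\epsilon:=(2C_1)^{-2}$. Since $\phi$ is nonincreasing, the part of the last term coming from $t\notin J(y_*)$ is at most $X(a)/2$. As $X(a)$ is finite, this proves the claim.
\end{proof}

Since $\phi$ is continuous and $\phi(r)=0$, a number $y_*\in(0,r)$ as in the claim exists. Let $D:=B(x,r)\subset Z$, $v:=v_D$, $J:=J(y_*)$, and
\[
A:=\{\tau>y_*\}\cap\{V\ge\epsilon v/4\}.
\]
We have $\gamma(D)=\phi(0)$, and $\gamma(A)\ge\epsilon\gamma(D)/2$ by \eqref{eq:low}. Moreover, $A\times J\subset B$ and $W(v,t)\lesssim w(z,t)$ on $A\times J$. By \eqref{eq:slice} and averaging over $A$, there is a point $z\in A$ such that
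\[
\gamma(D)\int_J\bigl(|u(z,t)-f(t)|^p+r^pg(z,t)^p\bigr)W(v,t)\,dt\lesssim\calE.
\]
Set $a:=u(z,\sup J)$. Since $1/v\lesssim r^p$ by Lemma \ref{lem:Z}(3), Lemma \ref{lem:W}(2) yields
\[
\gamma(D)\int_J|f(t)-a|^p\,W(v,t)\,dt\lesssim\calE.
\]
Finally, $\Phi(t)\le\int_Dw\,d\gamma\lesssim\gamma(D)W(v,t)$ by \eqref{eq:mass}. Thus Claim \ref{clm:center} gives $X(a)\lesssim\calE$. This completes the proof of Theorem \ref{thm:convex}.
\end{proof}

If a dilation is allowed, then the same passages give an example with finite $\kappa$.

\begin{prop}\label{prop:torus}
For any $p\ge1$ and $c>1$, there is a compact geodesic measured metric space $M$ with $\kappa(M)\le p/(2\log c)$ such that \eqref{eq:PI} holds for some $C$, but $\Ch_p$ is not compact.
\end{prop}

\begin{proof}
Let $S$ be the product of the circles of lengths $c^{-n/p}$, $n\ge0$, and $\sigma$ its Haar probability measure. We equip $M:=S\times[0,1]$ with the supremum metric and $dm:=W(1,t)\,d\sigma\,dt$. Lemma \ref{lem:W}(3) shows that $\Ch_p$ is not compact. We can cover $M$ by $\lceil1/r\rceil\prod_n\lceil c^{-n/p}/r\rceil$ sets of diameter at most $r$. The logarithm of this number is $\frac{p}{2\log c}(\log r)^2+O(|\log r|)$ as $r\to0$, which gives the bound of $\kappa(M)$.

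An $r$-ball of $M$ is a product $B=D\times J$ of $r$-balls. Each circle of length at least $2cr$ contributes a factor $1/c$ to $\sigma(D)/\sigma(cD)$, so that
\[
\sigma(D)\le(2cr)^p\sigma(cD).
\]
Let $f(t)$ and $\bar g(t)$ be the means of $u(\cdot,t)$ and $g(\cdot,t)$ over $cD$. Up to a null set, $cD$ is a product of intervals of length at most $2cr$. By (F1) and Remark \ref{rem:tail},
\[
\int_B|u-f(t)|^p\,dm\lesssim(cr)^p\int_{cB}g^p\,dm.
\]
For $\beta:=\sup J$ we have $|f(t)-f(\beta)|\le\int_t^\beta\bar g$. Lemma \ref{lem:W}(2) with $v=1$ and Jensen's inequality give
\[
\int_B|f(t)-f(\beta)|^p\,dm\lesssim\sigma(D)\int_J\bar g^p\,W(1,t)\,dt
\le(2cr)^p\int_{cB}g^p\,dm.
\]
This proves \eqref{eq:PI}.
\end{proof}

\section{Application}\label{sec:appl}

Applying Theorem \ref{thm:dim} to a constant sequence, we obtain a Rellich theorem with no doubling or covering assumption.

\begin{cor}\label{cor:Rellich}
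Let $(M,m)$ be a compact measured metric space of finite Hausdorff dimension, or more generally with $\kappa(M)<p/(2\log(c+1))$. If $Y$ is proper and $R>0$, then any functional on $L^p(M,Y)$ satisfying $(P)_{p,c,C,0,R}$ is compact. In particular, \eqref{eq:PI} implies that $\Ch_p$ is compact.
\end{cor}

In \cite{KS}, a $\Gamma$-convergence with asymptotic compactness is called a \emph{compact convergence}. By \cite[Corollary 4.8 and Proposition 4.9]{KS}, an asymptotically compact sequence of functionals on separable spaces has a compactly convergent subsequence, and the limit is compact. For densely defined closed quadratic forms, compact convergence implies convergence of the eigenvalues (\cite[Section 5.4]{KS}). Theorems \ref{thm:crit} and \ref{thm:dim} therefore imply:

\begin{cor}
Let $(M_i,m_i)\to(M,m)$ and $(Y_i,y_i)\to(Y,y_0)$, and let $E_i$ satisfy $(P)_{p,c,C,\rho_i,R}$ with $R>0$ and $\rho_i\to0$. Assume that $\Theta_{p,c}(M)=0$, as is the case if $M$ has finite Hausdorff dimension. Then a subsequence of $\{E_i\}$ compactly converges to a compact functional $E$. If $p=2$, $Y_i=Y=\R$, and $E_i$ and $E$ are densely defined closed quadratic forms, then along this subsequence the $k$-th eigenvalue for $E_i$ converges to that for $E$ for each $k$.
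\end{cor}

On a complete separable $\mathrm{CAT}(0)$-space with a finite Borel measure, $\Ch_2$ is a quadratic form (see \cite{DGPS}, and \cite{AGS} for the equivalence of the definitions of the energy). It is closed and densely defined, and its generator is called the Laplacian. Such a form is compact iff its generator has no essential spectrum. Theorem \ref{thm:convex} thus implies:

\begin{cor}
There is a compact convex subset of a Hilbert space with a finite measure of full support such that \eqref{eq:PI} holds with $p=2$ and $c=1$, and the Laplacian has nonempty essential spectrum.
\end{cor}

\begin{prob}
Determine the infimum of $\kappa(M)$ over all compact measured metric spaces that satisfy \eqref{eq:PI} for some $C$ and have noncompact $\Ch_p$. By Corollary \ref{cor:Rellich}, it is at least $p/(2\log(c+1))$. By Proposition \ref{prop:torus}, it is at most $p/(2\log c)$ if $c>1$. Is it finite for $c=1$?
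\end{prob}

\begin{thebibliography}{99}

\bibitem{AGSl} R.~Alvarado, P.~G\'orka, and A.~S\l abuszewski, \emph{Compact embeddings of Sobolev, Besov, and Triebel-Lizorkin spaces}, arXiv:2406.18527.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. \textbf{29} (2013), 969--996.

\bibitem{BK} J.~Bj\"orn and A.~Ka\l amajska, \emph{Poincar\'e inequalities and compact embeddings from Sobolev type spaces into weighted $L^q$ spaces on metric spaces}, J. Funct. Anal. \textbf{282} (2022), arXiv:2011.11547.

\bibitem{BL} S.~G. Bobkov and M.~Ledoux, \emph{From Brunn-Minkowski to Brascamp-Lieb and to logarithmic Sobolev inequalities}, Geom. Funct. Anal. \textbf{10} (2000), 1028--1052.

\bibitem{Ch} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

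\bibitem{CRW} S.-K. Chua, S.~Rodney, and R.~L. Wheeden, \emph{A compact embedding theorem for generalized Sobolev spaces}, Pacific J. Math. \textbf{265} (2013), 17--57.

\bibitem{DGPS} S.~Di~Marino, N.~Gigli, E.~Pasqualetto, and E.~Soultanis, \emph{Infinitesimal Hilbertianity of locally $\mathrm{CAT}(\kappa)$-spaces}, J. Geom. Anal. \textbf{31} (2021), 7621--7685.

\bibitem{DF} M.~Dyer and A.~Frieze, \emph{Computing the volume of convex bodies: a case where randomness provably helps}, Proc. Sympos. Appl. Math., vol.~44, Amer. Math. Soc., 1991, pp.~123--169.

\bibitem{HK} P.~Haj\l asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

\bibitem{Ho} S.~Honda, \emph{Ricci curvature and $L^p$-convergence}, J. Reine Angew. Math. \textbf{705} (2015), 85--154.

\bibitem{Kl} B.~Kloeckner, \emph{A generalization of Hausdorff dimension applied to Hilbert cubes and Wasserstein spaces}, J. Topol. Anal. \textbf{4} (2012), 203--235.

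\bibitem{KS} K.~Kuwae and T.~Shioya, \emph{Variational convergence over metric spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 35--75, arXiv:math/0505430.

\bibitem{LS} L.~Lov\'asz and M.~Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms \textbf{4} (1993), 359--412.

\bibitem{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Mu} B.~Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem{Pr} D.~Preiss, \emph{Differentiation of measures in infinitely-dimensional spaces}, Proceedings of the Conference Topology and Measure III (Vitte/Hiddensee, 1980), Greifswald, 1982, pp.~201--207.

\bibitem{PRT} D.~Preiss, E.~Riss, and J.~Ti\v{s}er, \emph{A set of positive Gaussian measure with uniformly zero density everywhere}, J. Eur. Math. Soc. \textbf{23} (2021), 2439--2466.

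\end{thebibliography}
\end{document}
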